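\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Paths}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\RG}{\textsf{RandGraph}}
\newcommand{\FAIL}{\textsf{FAIL}}
\newcommand{\PRG}{\P_{\mathsf{RG}}}
\newcommand{\PU}{\P_{\mathsf{U}}}
\DeclareMathOperator{\inj}{inj}

\title{Generating Random Networks Without Short Cycles:\\ A Short Proof of Asymptotic Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \RG{} algorithm of Bayati, Montanari and Saberi builds, one edge at a time, a graph with $n$ vertices, $m$ edges and girth greater than $k$. Their main theorem says that for $n\le m=O(n^{1+\alpha})$ and $\alpha\le 1/[2k(k+3)]$, its failure probability and its total variation distance from the uniform distribution are $O(n^{-1/2+k(k+3)\alpha})$. We give a short proof that needs neither asymptotic enumeration nor concentration inequalities. It compares each step of the algorithm with a step of an exact sampler and adds up the errors in relative entropy. The proof gives the smaller bound $O(n^{-1/2+(k-1/2)\alpha})$ on the larger range $\alpha<1/(2k-1)$, and it also applies to the triangle-free process.

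\medskip\noindent
\emph{Key words:} random graphs, girth, sequential sampling, relative entropy.
\end{abstract}

\section{Introduction}

Random networks with prescribed constraints serve as null models in data analysis and as building blocks in engineering. In coding theory, for example, one wants a sparse random graph that has no short cycles. Drawing unconstrained graphs until one is acceptable is too slow once the average degree grows like a power of the number of vertices. A natural alternative is to insert edges one by one and never close a short cycle. The difficulty is then to show that the result is close to uniform.

\citet{BMS} designed such an algorithm, \RG, and proved that it is asymptotically uniform. Their proof estimates the probability of a typical graph twice. For the uniform distribution, they count the graphs of large girth using Janson's inequality and a transfer between two random graph models. For the algorithm, they average over the orderings of the edges, control degrees and cycle counts by concentration inequalities, and approximate three sums by integrals whose graph-dependent parts cancel. The two estimates must agree up to a factor $1+o(1)$. The purpose of this paper is to prove the theorem without either estimate.

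\subsection{Contributions}

We prove Theorem 1 of \citet{BMS} for the same algorithm, with a better error bound and for more edges. For triangle-free graphs, the admissible range of $m=O(n^{1+\alpha})$ grows from $\alpha\le1/36$ to $\alpha<1/5$.

The whole proof is in \S\ref{sec:analysis}. It consists of an induction on the number of edges, a second-order inequality for relative entropy, and a count of paths. All estimates are one-sided, and none needs a sharp constant. The only results we quote are the chain rule for relative entropy and Pinsker's inequality.

We add two complements, which the proof does not depend on. The running time $O(n^2m)$, obtained by \citet{BMS} with slightly perturbed edge probabilities, can be achieved with the exact ones. Also, our error bound holds when each new edge is chosen uniformly among the admissible ones.

\subsection{Organization of the Paper}

Earlier work is reviewed in \S\ref{sec:related}, and \S\ref{sec:alg} states the algorithm and the results. We explain the idea of the proof in \S\ref{sec:idea} and carry it out in \S\ref{sec:analysis}. The running time is treated in \S\ref{sec:time} and the unweighted process in \S\ref{sec:greedy}.

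\section{Related Literature}\label{sec:related}

The closest work is \citet{BMS}, to which the algorithm and the original forms of both theorems below are due. It belongs to a line of research on sequential samplers that was developed for graphs with given degrees \citep{SW,KV,BKS}; see \citet{Greenhill} for a survey. These analyses, like the recent one of \citet{KVV}, estimate the probability of producing a fixed graph by summing over the orderings of its edges. We know of no earlier analysis of \RG{} that takes another route.

Markov chains offer a different way to sample. \citet{JPPS} show that Glauber dynamics mixes rapidly for $G(n,p)$ conditioned to be triangle-free, when $p\le cn^{-1/2}$ and $c<1/\sqrt2$. This reaches much denser graphs than we do, but it does not describe the output of a sequential algorithm. The unweighted $H$-free process has been followed to high densities as well \citep{BK}, with the aim of tracking graph parameters rather than the whole distribution.

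The tools we use are known. Exact sampling by counting completions goes back at least to \citet{JVV}, and it is the motivation that \citet{BMS} give for their weights. Comparing two sequential processes through the chain rule, a quadratic bound for each step and Pinsker's inequality is known in cryptography as the chi-squared method \citep{DHT}. Ratios of neighboring counts are a standard device in the enumeration of graphs with a forbidden subgraph \citep{StW}, and our crude inductive bound on such a ratio is in the spirit of the counting argument of \citet{Rosenfeld}. The resulting Lemma~\ref{lem:ext} is an analogue, for a fixed number of edges, of the familiar fact that $G(n,p)$ stochastically dominates its triangle-free conditioning \citep[see, e.g.,][]{JPPS}. Our contribution is to combine these tools through a single path sum, which controls both \RG{} and the exact sampler.

\section{Algorithm \RG{} and Main Result}\label{sec:alg}

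Fix $k\ge3$ and put $N=\binom n2$. We identify a subgraph $G$ of $K_n$ with its edge set, so $|G|$ is its number of edges. Paths and cycles do not repeat vertices. A graph is \emph{valid} if it has no cycle of length at most $k$, and $\G_{n,m,k}$ is the set of valid graphs with $m$ edges. For valid $G$, let $Q(G)$ be the set of edges $e\in K_n\setminus G$ such that $G+e$ is valid.

Let $H$ be valid with $|H|=t<m$, and let $e\in Q(H)$. Write $N^{H,e}_{r,\ell}$ for the number of $r$-cycles of $K_n$ through $e$ that have exactly $\ell$ edges in $H$. With $q_t=(m-t)/(N-t)$, set
\begin{equation}\label{eq:p}
E_k(H,e)=\sum_{r=3}^k\sum_{\ell=0}^{r-2}N^{H,e}_{r,\ell}\,q_t^{\,r-1-\ell},
\qquad
p(e|H)=\frac{\exp(-E_k(H,e))}{\sum_{f\in Q(H)}\exp(-E_k(H,f))}.
\end{equation}

\begin{quote}
\textbf{Algorithm \RG} \citep{BMS}. Let $G_0=\emptyset$. For $t=0,\dots,m-1$: if $Q(G_t)=\emptyset$, return \FAIL; otherwise draw $e$ from $p(\cdot|G_t)$ and let $G_{t+1}=G_t+e$. Return $G_m$.
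\end{quote}

Let $\PRG$ be the law of the output of one run, and let $\PU$ be the uniform law on $\G_{n,m,k}$. We regard both as laws on $\G_{n,m,k}\cup\{\FAIL\}$, and write $\dtv(\sigma,\nu)=\max_A|\sigma(A)-\nu(A)|$.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $0\le\alpha<1/(2k-1)$ be constants, and let $n\le m=O(n^{1+\alpha})$. Then $\G_{n,m,k}$ is nonempty for large $n$, and
\[
\PRG(\FAIL)\le\dtv(\PRG,\PU)=O\big(n^{-1/2+(k-1/2)\alpha}\big)=o(1).
\]
In particular, for $\alpha\le1/[2k(k+3)]$ both quantities tend to zero and are $O(n^{-1/2+k(k+3)\alpha})$.
\end{theorem}

The last sentence is Theorem 1 of \citet{BMS}. Conditioning on success moves $\PRG$ by $\PRG(\FAIL)$ in total variation, so the bound on the distance also holds if failed runs are repeated.

\begin{theorem}\label{thm:time}
Under the assumptions of Theorem~\ref{thm:main} and for large $n$, repeating \RG{} until it succeeds takes $O(n^2m)$ operations in expectation, with the probabilities \eqref{eq:p} computed exactly.
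\end{theorem}

\section{The Intuition Behind the Proof}\label{sec:idea}

Pick a uniform member of $\G_{n,m,k}$ and reveal its edges in a uniformly random order. We call this the \emph{ideal process}. Let $\G_j(H)$ be the set of valid graphs with $j$ edges that contain $H$. Suppose that the first $t$ edges form $H$. The sequence can be continued with $e\in Q(H)$ and then completed in $(m-t-1)!\,|\G_m(H+e)|$ ways. So the next edge has the law
\begin{equation}\label{eq:u}
u(e|H)=\frac{|\G_m(H+e)|}{\sum_{f\in Q(H)}|\G_m(H+f)|},\qquad e\in Q(H),
\end{equation}
which is defined whenever $|H|<m$ and $\G_m(H)\ne\emptyset$.

The rest of this section is only motivation. The numerator of \eqref{eq:u} is proportional to the probability that $e$ can still be added after $H$ has been extended at random to $m-1$ edges. An edge becomes blocked when a short path appears between its ends, which typically has probability of order $\delta\approx(m/n)^{k-1}/n$. The exponent $E_k(H,e)$ is typically $O(\delta)$ too. Hence $u(\cdot|H)$ and $p(\cdot|H)$ should differ by $O(\delta)$, simply because both are that close to uniform on $Q(H)$.

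Adding these errors over $m$ steps gives $m\delta$, which is useless even for $m=n$. Relative entropy, however, is quadratic in a small perturbation and still adds over the steps. Its total is $O(m\delta^2)$, which gives a total variation distance of $O(\delta\sqrt m)$.

\section{Analysis of \RG{} and Proof of Theorem \ref{thm:main}}\label{sec:analysis}

For laws on a finite set, let $D(\sigma\|\nu)=\sum_x\sigma(x)\log(\sigma(x)/\nu(x))$, with natural logarithms and $0\log0=0$. We use two textbook facts \citep[Theorem 2.5.3 and Lemma 11.6.1]{CT}. The \emph{chain rule} says that for two laws of a sequence $(X_1,\dots,X_m)$,
\[
D(\sigma\|\nu)=\sum_{t=0}^{m-1}\E_\sigma\,D\big(\sigma(X_{t+1}=\cdot\mid X_1,\dots,X_t)\,\big\|\,\nu(X_{t+1}=\cdot\mid X_1,\dots,X_t)\big).
\]
\emph{Pinsker's inequality} says that $\dtv(\sigma,\nu)\le\sqrt{D(\sigma\|\nu)/2}$.

Put
\[
\rho=\frac{2m}{N},\qquad \delta=k!\sum_{s=1}^{k-1}n^{s-1}\rho^s=O\big(n^{(k-1)\alpha-1}\big),
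\]
and take $n$ so large that $\delta\le1/2$. Then also $\rho\le1/2$. For $e\in K_n$, let $\Paths_e$ be the set of paths in $K_n$ that have at most $k-1$ edges and join the two ends of $e$. This includes the one-edge path $\{e\}$. For valid $G$,
\begin{equation}\label{eq:block}
e\notin Q(G)\quad\Longleftrightarrow\quad P\subseteq G\ \text{ for some }P\in\Paths_e.
\end{equation}
The proof is built on the path sum
\[
\lambda_e(H)=\sum_{P\in\Paths_e}\rho^{|P\setminus H|}.
\]
Removing $e\in Q(H)$ from a cycle counted by $N^{H,e}_{r,\ell}$ leaves a path $P\in\Paths_e$ with $|P\setminus H|=r-1-\ell$. Since $q_t\le m/N\le\rho$, it follows that
\begin{equation}\label{eq:E}
0\le E_k(H,e)\le\lambda_e(H)\qquad\text{for }e\in Q(H).
\end{equation}

Call a valid graph $H$ with $|H|\le m$ \emph{good} if $\sum_{e\in K_n}\lambda_e(H)\le N/2$. Since $\lambda_e(H)$ is increasing in $H$, every subgraph of a good graph is good. The first lemma bounds the error of one step from a good graph. The second shows that this bound is small on average.

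\begin{lemma}\label{lem:step}
If $H$ is good and $|H|<m$, then $\G_m(H)\neq\emptyset$ and
\[
D\big(u(\cdot|H)\,\big\|\,p(\cdot|H)\big)\le\frac2N\sum_{e\in Q(H)}\lambda_e(H)^2.
\]
\end{lemma}

\begin{lemma}\label{lem:avg}
The set $\G_{n,m,k}$ is nonempty. Let $\mu$ be the law of the ideal process, and let $G_t$ be the graph formed by its first $t$ edges. Then for $0\le t\le m$,
\[
\mu(G_m\text{ is not good})\le2^k\delta
\qquad\text{and}\qquad
\E_\mu\sum_{e\in Q(G_t)}\lambda_e(G_t)^2\le8^kN\delta^2.
\]
\end{lemma}

We first deduce the theorem, and then prove the lemmas in \S\S\ref{sec:step}--\ref{sec:avg}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Record a run as its sequence of edges, padded to length $m$ with the symbol \FAIL{} if it fails. Let $\nu$ be the law of a run of \RG. Let $\sigma$ be the law of the hybrid process that draws its next edge from $u(\cdot|G_t)$ when $G_t$ is good, and follows \RG{} otherwise.

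Subgraphs of good graphs are good, so $\sigma$ and $\mu$ give the same probability to every initial sequence of edges that forms a good graph. This has two consequences. First,
\[
\dtv(\mu,\sigma)\le\mu(G_m\text{ is not good})\le2^k\delta.
\]
Second, only steps from good graphs contribute to the chain rule for $D(\sigma\|\nu)$, and these may be averaged under $\mu$. By Lemmas \ref{lem:step} and \ref{lem:avg},
\[
D(\sigma\|\nu)=\sum_{t=0}^{m-1}\E_\mu\Big[\one\{G_t\text{ is good}\}\,D\big(u(\cdot|G_t)\,\big\|\,p(\cdot|G_t)\big)\Big]\le2\cdot8^km\delta^2.
\]
The output is a function of the run, with law $\PU$ under $\mu$ and law $\PRG$ under $\nu$. Pinsker's inequality now gives
\[
\dtv(\PRG,\PU)\le\dtv(\mu,\sigma)+\dtv(\sigma,\nu)\le2^k\delta+8^{k/2}\delta\sqrt m=O\big(n^{-1/2+(k-1/2)\alpha}\big).
\]
Finally, $\PRG(\FAIL)\le\dtv(\PRG,\PU)$ because $\PU(\FAIL)=0$.
\end{proof}

\subsection{Upper Bound for One Step: Proof of Lemma \ref{lem:step}}\label{sec:step}

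We need the following fact about random extensions, which is proved in \S\ref{sec:ext}.

\begin{lemma}\label{lem:ext}
Let $H$ be good and $|H|\le j\le m$. Then $\G_j(H)$ is nonempty, and a uniformly random $G\in\G_j(H)$ satisfies
\begin{itemize}
\item[(a)] $\P(S\subseteq G)\le\rho^{|S\setminus H|}$ for every $S\subseteq K_n$;
\item[(b)] $\P(e\notin Q(G))\le\lambda_e(H)$ for every $e\in K_n$, and $\E|Q(G)|\ge N/2$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:step}]
By Lemma~\ref{lem:ext}, both $\G_m(H)$ and $\G_{m-1}(H)$ are nonempty. Let $G$ be uniform in $\G_{m-1}(H)$. For $e\in Q(H)$ put
\[
x_e=\P(e\notin Q(G)),\qquad y_e=E_k(H,e).
\]
Both numbers lie in $[0,\lambda_e(H)]$, by Lemma~\ref{lem:ext}(b) and \eqref{eq:E}. Deleting $e$ is a bijection from $\G_m(H+e)$ to $\{G'\in\G_{m-1}(H):e\in Q(G')\}$. Therefore
\[
u(e|H)=\frac{1-x_e}{A},\qquad p(e|H)=\frac{\exp(-y_e)}{Z},
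\]
where $A$ and $Z$ are the sums of the numerators over $Q(H)$. Since $Q(G)\subseteq Q(H)$, we have $A=\E|Q(G)|\ge N/2$.

We now apply $\log z\le z-1$ to both logarithms below, and then $\exp(-y)\le1-y+y^2$ for $y\ge0$. With all sums over $e\in Q(H)$,
\begin{align*}
A\cdot D\big(u(\cdot|H)\,\big\|\,p(\cdot|H)\big)
&=\sum_e(1-x_e)\big(\log(1-x_e)+y_e\big)+A\log\frac ZA\\
&\le\sum_e\Big[(1-x_e)(y_e-x_e)+\exp(-y_e)-(1-x_e)\Big]\\
&\le\sum_e\big(x_e^2-x_ey_e+y_e^2\big).
\end{align*}
Each term of the last sum is at most $\max(x_e,y_e)^2\le\lambda_e(H)^2$. Dividing by $A\ge N/2$ completes the proof.
\end{proof}

\subsection{Counting Extensions and Proof of Lemma \ref{lem:ext}}\label{sec:ext}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
For each $j$, (a) implies (b). Indeed, \eqref{eq:block} and a union bound give $\P(e\notin Q(G))\le\lambda_e(H)$. Summing over $e$ gives $N-\E|Q(G)|\le N/2$, because $H$ is good.

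Write $g_j=|\G_j(H)|$. We prove $g_j>0$ and (a) by induction on $j$. Both are clear for $j=|H|$, where $G=H$. Suppose that they hold for some $j<m$. Each member of $\G_{j+1}(H)$ arises in at most $m$ ways by adding an edge to a member of $\G_j(H)$. So (b) gives
\[
m\,g_{j+1}\ge\sum_{G\in\G_j(H)}|Q(G)|\ge\frac N2\,g_j,
\qquad\text{that is,}\qquad \rho\,g_{j+1}\ge g_j>0.
\]
If $S\subseteq H$, then (a) is trivial. Otherwise fix $f\in S\setminus H$. Deleting $f$ maps the members of $\G_{j+1}(H)$ that contain $S$ injectively to members of $\G_j(H)$ that contain $S\setminus\{f\}$. By induction, their number is at most $\rho^{|S\setminus H|-1}g_j\le\rho^{|S\setminus H|}g_{j+1}$. This is (a) for $j+1$.
\end{proof}

\subsection{Counting Paths and Proof of Lemma \ref{lem:avg}}\label{sec:avg}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
\emph{Step 1: Paths through given edges.} We claim that for every $e\in K_n$ and $T\subseteq K_n$,
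\begin{equation}\label{eq:paths}
\sum_{P\in\Paths_e:\ P\supsetneq T}\rho^{|P\setminus T|}\le\delta.
\end{equation}
Consider the paths $P$ in this sum with $|P\setminus T|=s$, where $1\le s\le k-1$. They all have the same number of vertices, which is at most $k$. Deleting the edges of $P\setminus T$ cuts $P$ into $s+1$ pieces, of which the first and the last contain the ends of $e$. A vertex of $P$ that lies on no edge of $T\cup\{e\}$ is by itself one of the other $s-1$ pieces. So there are at most $n^{s-1}$ choices for the vertex set of $P$, and at most $k!$ paths on each. Summing $k!\,n^{s-1}\rho^s$ over $s$ proves \eqref{eq:paths}.

The case $T=\emptyset$ gives $\lambda_e(\emptyset)=\sum_{P\in\Paths_e}\rho^{|P|}\le\delta\le1/2$, so the empty graph is good. By Lemma~\ref{lem:ext} with $H=\emptyset$ and $j=m$, the set $\G_{n,m,k}$ is nonempty and
\begin{equation}\label{eq:spread}
\mu(S\subseteq G_t)\le\mu(S\subseteq G_m)\le\rho^{|S|}\qquad\text{for all }S\subseteq K_n.
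\end{equation}

\emph{Step 2: The first moment.} The terms with $S=P\cap G_t$ show that
\begin{equation}\label{eq:expand}
\lambda_e(G_t)\le\sum_{P\in\Paths_e}\ \sum_{S\subseteq P}\rho^{|P\setminus S|}\,\one\{S\subseteq G_t\}.
\end{equation}
By \eqref{eq:spread}, $\E_\mu\lambda_e(G_m)\le2^{k-1}\sum_{P\in\Paths_e}\rho^{|P|}\le2^{k-1}\delta$. Markov's inequality for $\sum_e\lambda_e(G_m)$ gives $\mu(G_m\text{ is not good})\le2^k\delta$.

\emph{Step 3: The second moment.} If $e\in Q(G_t)$, then $P\cap G_t\ne P$ for all $P\in\Paths_e$, by \eqref{eq:block}. In that case \eqref{eq:expand} holds with $S$ restricted to proper subsets of $P$. Squaring and using \eqref{eq:spread},
\[
\E_\mu\big[\one\{e\in Q(G_t)\}\,\lambda_e(G_t)^2\big]
\le\sum_{P,P'\in\Paths_e}\ \sum_{S\subsetneq P,\ S'\subsetneq P'}\rho^{|P\setminus S|+|P'\setminus S'|+|S\cup S'|}.
\]
Put $T=S\cap S'$, so that $T\subseteq P$ and $T\subsetneq P'$. The exponent equals $|P|+|P'\setminus T|$, and each triple $(P,T,P')$ comes from at most $4^k$ pairs $(S,S')$. Applying \eqref{eq:paths} twice, the right side is at most
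\[
4^k\sum_{P\in\Paths_e}\rho^{|P|}\sum_{T\subseteq P}\ \sum_{P'\in\Paths_e:\ P'\supsetneq T}\rho^{|P'\setminus T|}
\le4^k\cdot\delta\cdot2^k\cdot\delta=8^k\delta^2.
\]
Summing over the $N$ edges $e$ finishes the proof.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Running Time of \RG{} and Proof of Theorem \ref{thm:time}}\label{sec:time}

We count an arithmetic operation, a comparison, an exponential or a uniform random draw as one operation. The argument uses the standard relation between homomorphisms and injective homomorphisms \citep[Chapter 5]{Lovasz}.

\begin{proof}[Proof of Theorem \ref{thm:time}]
By Theorem~\ref{thm:main}, the expected number of runs is $1+o(1)$. So it suffices to carry out one step, from $H=G_t$, in $O(n^2)$ operations. The matrix of graph distances can be updated in $O(n^2)$ operations when an edge is added, and $Q(H)$ consists of the pairs at distance at least $k$. It remains to compute, for all $e=ij\in Q(H)$,
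\[
E_k(H,e)=\sum_{P\in\Paths_e:\ |P|\ge2}\ \prod_{f\in P}\big(q_t+(1-q_t)\one\{f\in H\}\big).
\]
Let $F$ be a graph, possibly with loops, that has at most $k$ vertices and two distinct roots. Let $\hom_{ij}(F)$ count the maps from $V(F)$ to $V(K_n)$ that send the roots to $i$ and $j$ respectively, and edges to edges of $H$. Let $\inj_{ij}(F)$ count the injective ones. Expanding the product writes $E_k(H,e)$ as a linear combination of $O(1)$ numbers $\inj_{ij}(F)$, with coefficients that are fixed polynomials in $q_t$.

If $F$ has a loop, a cycle or a path between its roots, then $\inj_{ij}(F)=0$, since $H$ is valid and $ij\in Q(H)$. Otherwise $F$ is a forest with its roots in different trees, and $\hom_{ij}(F)=c\,v_iw_j$. Working from the leaves of each tree, we find the number $c$ and the vectors $v,w$ with $O(1)$ entrywise products of vectors and multiplications of a vector by the adjacency matrix of $H$. Moreover,
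\[
\inj_{ij}(F)=\hom_{ij}(F)-\sum_\pi\inj_{ij}(F/\pi).
\]
Here $\pi$ runs over the partitions of $V(F)$ that separate the roots and have a class with more than one vertex, and $F/\pi$ is the quotient with parallel edges merged. Each quotient has fewer vertices than $F$, so the recursion ends after $O(1)$ calls. Each call handles all $ij\in Q(H)$ in $O(n^2)$ operations.
\end{proof}

\section{Comparing \RG{} and the Unweighted Process}\label{sec:greedy}

The only property of $E_k$ used in \S\ref{sec:analysis} is \eqref{eq:E}. That property remains true if $E_k$ is replaced by zero, which proves the following.

\begin{corollary}
Theorem~\ref{thm:main} also holds for the process that adds a uniformly random edge of $Q(G_t)$ at each step. In particular, let $\alpha<1/5$ and $n\le m=O(n^{1+\alpha})$. After $m$ steps, the triangle-free process is within $O(n^{-1/2+5\alpha/2})$ in total variation of a uniform triangle-free graph with $m$ edges.
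\end{corollary}

\citet[\S7]{BMS} leave an analysis of the unweighted process for future work. The corollary shows that the weights are not needed for asymptotic uniformity in this range. It does not show that the two processes are equally accurate. Their simulations suggest that \RG{} is the closer to uniform, and our argument, which uses only the size of $E_k$, does not measure that gain.

\end{document}
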